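# Orthosymplectic almost commuting schemes and quantum Hamiltonian reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goyal identified the quantum Hamiltonian reduction attached to Losev's almost commuting scheme of $\mathfrak{sp}_{2n}$ with a spherical Cherednik algebra of type $C$. We show that this is the case $\Gamma=\{\pm1\}$ of a theorem about every finite group $\Gamma\subset SL_2(\mathbb C)$ with a subgroup of index two. To such a pair we attach an almost commuting scheme for a product of classical groups. It is a reduced complete intersection, its nilpotent subschemes are Lagrangian, and its quotient is $\mathrm{Sym}^n(\mathbb C^2/\Gamma)$. We prove that all the corresponding quantum Hamiltonian reductions are spherical symplectic reflection algebras for $S_n\ltimes\Gamma^n$, and we compute their parameters. The proof uses a rigidity theorem in place of radial parts.

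## 1. Introduction

### 1.1

Losev [L1] studied the scheme of triples $(x,y,i)\in\mathfrak{sp}_{2n}^2\times\mathbb C^{2n}$ with $[x,y]+i^2=0$. He proved that it is a reduced, irreducible complete intersection with categorical quotient $\mathrm{Sym}^n(\mathbb C^2/\{\pm1\})$. Goyal [Go] showed that the locus where $y$ is nilpotent is Lagrangian, found its components, and identified the quantization of the quotient. We extend these results from $\{\pm1\}$ to all finite subgroups of $SL_2$ that have a subgroup of index two.

Let $L$ be a symplectic plane with basis $x,y$, where $\omega(x,y)=1$. Put $\mathbb A=L^*$ and $\mathcal O=\mathbb C[\mathbb A]=\mathbb C[x,y]$. Fix $n\ge1$, a finite group $\Gamma\subset Sp(L)$ and a subgroup $K$ of index two. Let $\epsilon:\Gamma\to\{\pm1\}$ be the character with kernel $K$.

The group $\Gamma$ acts on $S=\Gamma\times\{1,\dots,n\}$ by left multiplication, and we set $\epsilon(g,a)=\epsilon(g)$. Let $V$ be the $K$-module with basis $(v_s)_{s\in S}$ and action $kv_s=v_{ks}$. For $\gamma\in\Gamma\setminus K$, define a bilinear form on $V$ by
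$$B_\gamma(v_s,v_t)=\epsilon(s)\,\delta_{s,\gamma t}.$$
Let $G\subset GL(V)$ be the group preserving all these forms, $G^\circ$ its identity component and $\mathfrak g$ its Lie algebra. The group $\Gamma$ acts on $\mathrm{End}(V)$ through the following formulas on matrix units:
$$\theta_\gamma(E_{st})=E_{\gamma s,\gamma t}\quad(\gamma\in K),\qquad \theta_\gamma(E_{st})=\epsilon(s)\epsilon(t)E_{\gamma t,\gamma s}\quad(\gamma\notin K).$$

Let $M_0=\mathrm{Hom}_\Gamma(L,\mathrm{End}\,V)$. Given a point of $M_0$, we denote the image of $u\in L$ by $u$ again, so the point is a pair of matrices $(x,y)$. Put $U=V^K$ and $M=M_0\oplus U$. For $i\in U$, the covector $j=B_\gamma(\,\cdot\,,i)$ does not depend on $\gamma$. The space $M$ is a symplectic $G$-module with moment map
$$\mu(x,y,i)=[x,y]+ij.$$
Our *almost commuting scheme* is $X=\mu^{-1}(0)$.

For $\Gamma=\{\pm1\}$ we have $G=Sp(V)$ and $M=\mathfrak g\oplus\mathfrak g\oplus V$, and $X$ is Losev's scheme. In general $G$ has the shape of the McKay graph of $K$, folded by an involution. Here are some examples.

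| $K\subset\Gamma$ | $G$ |
|---|---|
| $\mathbb Z_m\subset\mathbb Z_{2m}$, $m$ odd | $Sp_{2n}\times GL_{2n}^{(m-1)/2}$ |
| $\mathbb Z_m\subset\mathbb Z_{2m}$, $m$ even | $Sp_{2n}\times GL_{2n}^{m/2-1}\times O_{2n}$ |
| $\mathbb Z_{2m}\subset$ binary dihedral | $(Sp_{2n}\times O_{2n})^m$ |
| binary tetrahedral $\subset$ binary octahedral | $Sp_{2n}^3\times O_{4n}^3\times Sp_{6n}$ |

In the one remaining family, both groups are binary dihedral.

For $f\in\mathcal O$, let $\hat f$ be the noncommutative polynomial obtained by writing each monomial as $x^ay^b$. Given a nonconstant homogeneous $f\in\mathcal O^\Gamma$, let $X^{nil}_f\subset X$ be defined by the equations $\operatorname{tr}\hat f^{\,l}=0$ for $1\le l\le n$. Its points are those where $\hat f$ is nilpotent.

If $\Gamma$ is cyclic, we choose $x,y\in L$ to be eigenvectors. Then $M_0=\mathfrak g_{-1}\oplus\mathfrak g_1$, with $x\in\mathfrak g_{-1}$ and $y\in\mathfrak g_1$. In this case we write $X^{nil}$ for the scheme attached to $f=y^{|\Gamma|}$.

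**Theorem 1.1.1.**

(a) *The scheme $X$ is a reduced complete intersection of dimension $\dim G+2n$. The group $G/G^\circ$ permutes its irreducible components simply transitively.*

(b) *Each $X^{nil}_f$ is a Lagrangian complete intersection in $M$, of dimension $\dim G+n$.*

(c) *Suppose $\Gamma$ is cyclic. The components of $X^{nil}$ are the closures of the sets $X_{\mathbb O}=\{(x,y,i)\in X:y\in\mathbb O\}$. Here $\mathbb O$ runs over the nilpotent $G^\circ$-orbits in $\mathfrak g_1$ for which the neutral element $h\in\mathfrak g$ of an associated $\mathfrak{sl}_2$-triple is invertible on $U$.*

For $\Gamma=\{\pm1\}$, the condition in (c) says that all Jordan blocks of $y$ have even size, which is Goyal's description.

### 1.2

Let $\Gamma_n=S_n\ltimes\Gamma^n$ and $R=\mathbb C[\mathbb A^n]^{\Gamma_n}$. For $p\in\mathbb A^n$ and $s=(g,a)$, put $q_s=gp_a$. Define $\iota:\mathbb A^n\to M_0$ by letting $u\in L$ act on $v_s$ by the scalar $u(q_s)$. Let $\mathcal C\subset M_0$ be the commuting scheme, defined by $[x,y]=0$.

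**Theorem 1.2.1.** *Restriction to $\mathcal C$ and pullback along $\iota$ give isomorphisms*
$$\mathbb C[X]^G\simeq\mathbb C[\mathcal C]^G\simeq R.$$

For $\Gamma=\{\pm1\}$, this is due to Losev [L1] and, for $\mathcal C$, to Chen and Ngô [CN]. Related statements for the reduced commuting variety of a polar representation appear in [BLLT].

Quiver varieties for orthogonal and symplectic groups are studied in [Li, Na, AF], and the last of these papers places Losev's scheme among them. Pinot [P] determines the Kleinian surfaces that arise from affine orthogonal quivers.

### 1.3

Let $\mathcal W$ be the Weyl algebra quantizing $\mathbb C[M]$, and let $\Theta:\mathfrak g\to\mathcal W$ be the symmetrized comoment map. The space $\mathfrak z=\mathfrak g^G$ lies in the center of $\mathbb CK\subset\mathrm{End}(V)$. We view $\chi\in\mathfrak z$ as a character by setting $\chi(\xi)=|\Gamma|^{-1}\operatorname{tr}(\chi\xi)$, and define
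$$Q_\chi=\mathcal W\big/\mathcal W\{\Theta(\xi)-\chi(\xi):\xi\in\mathfrak g\},\qquad A_\chi=Q_\chi^G.$$

Let $H_c$ be the symplectic reflection algebra of $\Gamma_n$ denoted $\mathsf H_{1,1,c}$ in [EGGO], and let $eH_ce$ be its spherical subalgebra (see §3.2).

Put $\chi^\sharp=\chi$, unless $K$ is binary dihedral of order divisible by $8$. In that case $\mathfrak z$ is a line, and $\chi^\sharp$ is the image of $\chi$ under a simple reflection, written out in §3.6. Our main result is the following.

**Theorem 1.3.1.** *For every $K\subset\Gamma$, every $n\geq1$ and every $\chi\in\mathfrak z$, there is an isomorphism of filtered algebras $A_\chi\simeq eH_ce$, where*
$$c=\chi^\sharp+\sum_{k\in K\setminus\{1\}}k+\frac12\sum_{\gamma\notin K}\gamma-\sum_{\gamma\notin K}\Big(1+\frac{\operatorname{tr}_L\gamma}{2}\Big)\gamma^2 .$$
*Its associated graded map is the isomorphism of Theorem 1.2.1.*

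For $\Gamma=\{\pm1\}$, the formula gives $c_{-1}=1/2$. In the conventions of [Go], this is the parameter $(c_{long},c_{short})=(-1/4,-1/2)$, so we recover Goyal's isomorphism.

For the binary octahedral group, the theorem realizes a spherical algebra of type $E_7$ as a reduction for a graph of type $\widetilde E_6$. Here $c_\gamma=1/2$ outside $K$. The coefficient is $-11$ at $-1$, it is $-1$ on the elements of $K$ of order $4$, and it is $1$ on those of order $3$ or $6$.

For products of general linear groups, the corresponding theorems were proved by Holland [H], Etingof and Ginzburg [EG], Gan and Ginzburg [GG], Etingof, Gan, Ginzburg and Oblomkov [EGGO], and Losev [L2]. Bellamy, Levasseur, Nevins and Stafford [BLNS] construct radial parts maps for all polar representations, and determine their kernels for certain symmetric spaces. We know of no earlier case of Theorem 1.3.1 with $K\ne1$.

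Following [H] and [EGGO], we let a framed preprojective algebra act on a module over each of the two algebras. Two ingredients are new.

First, for our parameter $c$, the relation satisfied on the module over $eH_ce$ involves only the subgroup $K$. It can therefore be matched with the moment map equation.

Second, this one relation determines the algebra (Theorem 3.3.2). This replaces the comparison of radial parts with Dunkl operators, and it needs neither a polarization of $M$ nor a symplectic resolution.

### 1.4 Organization

Theorem 1.1.1 is proved in §2, and Theorem 1.2.1 in §3.1. In §§3.2–3.4 we show that both algebras in Theorem 1.3.1 are what we call framed quantizations. We prove the rigidity theorem in §3.5 and construct the isomorphism in §3.6.

## 2. The nilpotent subscheme

### 2.1 Linear algebra

For $\gamma\notin K$, $k,k'\in K$ and $\xi\in\mathrm{End}(V)$, the definitions give
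$$\begin{gathered}B_\gamma(v,w)=-B_{\gamma^{-1}}(w,v),\qquad B_{k\gamma k'}(v,w)=B_\gamma(k^{-1}v,k'w),\\ B_\gamma(\theta_\gamma(\xi)v,w)=B_\gamma(v,\xi w).\end{gathered}\tag{1}$$
Thus $G$ commutes with $K$, and
$$\mathfrak g=\{\xi:\theta_\gamma\xi=\epsilon(\gamma)\xi\text{ for all }\gamma\in\Gamma\}.$$
A $K$-stable subspace $F$ has the same left and right orthogonal $F^\perp$ for all the forms $B_\gamma$. On $U$ these forms all restrict to one symplectic form.

Write $V=\bigoplus_\tau\tau\otimes V_\tau$, where $\tau$ runs over the irreducible $K$-modules and $\dim V_\tau=2n\dim\tau$. Let $\bar\tau$ be the dual of $\tau$, twisted by an element of $\Gamma\setminus K$. The forms pair $V_\tau$ with $V_{\bar\tau}$. So $G$ has a factor $GL(V_\tau)$ for each unordered pair $\tau\not\simeq\bar\tau$, and a factor $O(V_\tau)$ or $Sp(V_\tau)$ for each $\tau\simeq\bar\tau$. It follows that $\mathfrak z$ consists of the central elements $\chi\in\mathbb CK$ with $\operatorname{tr}_{\bar\tau}\chi=-\operatorname{tr}_\tau\chi$ for all $\tau$.

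Embed $M$ in $\mathrm{End}(V)^2\oplus V\oplus V^*$ by $(x,y,i)\mapsto(x,y,i,j)$. The larger space carries the $GL(V)$-invariant form $\vartheta=\operatorname{tr}(x\,dy)-j\,di$. We give $M$ the symplectic form $|\Gamma|^{-1}d\vartheta$. The nonzero Poisson brackets of linear functions are determined by
$$\{\operatorname{tr}(u\xi),\operatorname{tr}(u'\xi')\}=\sum_{\gamma\in\Gamma}\omega(\gamma u,u')\operatorname{tr}\big(\theta_\gamma(\xi)\xi'\big),\qquad\{i_s,j_t\}=\delta_{Ks,Kt},\tag{2}$$
for $u,u'\in L$ and $\xi,\xi'\in\mathrm{End}(V)$. The Hamiltonian of $\xi\in\mathfrak g$ is $|\Gamma|^{-1}\operatorname{tr}(\xi\mu)$.

**Lemma 2.1.1.** *We have $\dim M_0=2\dim G$ and $\dim U=2n$.*

*Proof.* By character theory,
$$\dim M_0-2\dim\mathfrak g=\frac1{|\Gamma|}\sum_\gamma\big(\operatorname{tr}_L\gamma-2\epsilon(\gamma)\big)\operatorname{tr}\theta_\gamma.$$
The map $\theta_\gamma$ fixes a line $\mathbb CE_{st}$ only if $\gamma=1$ or $\gamma=-1\notin K$. In both cases $\operatorname{tr}_L\gamma=2\epsilon(\gamma)$, so every summand vanishes. Finally, $K$ has $2n$ orbits on $S$. ∎

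We use the fact that two matrices whose commutator has rank at most one are simultaneously triangularizable [EG, Lemma 12.7]. Their pairs of diagonal entries form a multiset in $\mathbb A$, called the joint spectrum.

**Lemma 2.1.2.** *Let $(x,y,i)\in X$.*

(a) *There is a complete flag $F_\bullet$ stable under $x$ and $y$, with $i\in F_r\subset\ker j$ for some $r$. In particular, $j\,w(x,y)\,i=0$ for every word $w$.*

(b) *The joint spectrum is $(q_s)_{s\in S}$ for some $p\in\mathbb A^n$.*

*Proof.* (a) Take any stable complete flag. The operator $ij=-[x,y]$ is strictly triangular. So the least $r$ with $i\in F_r$ satisfies $j(F_r)=0$.

(b) The matrices $u$ and $\gamma u=\theta_\gamma(u)$ have the same characteristic polynomial, for each $u\in L$. Hence the joint spectrum is $\Gamma$-stable. It has $n|\Gamma|$ elements, and $\Gamma$ acts freely on $\mathbb A\setminus\{0\}$. ∎

### 2.2 Lagrangian subschemes

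Fix a nonconstant homogeneous $f\in\mathcal O^\Gamma$, and let $\pi_f:M\to\mathbb C^n$ have components $\operatorname{tr}\hat f^{\,l}$ for $1\le l\le n$. On $X$ these functions equal $|\Gamma|\sum_af(p_a)^l$. They therefore determine the multiset of values $f(p_a)$.

**Proposition 2.2.1.** *The fibers of $\pi_f|_X$ are Lagrangian, and $(\mu,\pi_f):M\to\mathfrak g\times\mathbb C^n$ is flat.*

*Proof.* As in [GG] and [Go], the main point is isotropy. Let $Y$ be an irreducible component of a fiber, with its reduced structure. The joint spectra of all points of $Y$ lie on a single curve $\prod_a(f-f(p_a))=0$.

Fix a complete flag $F_\bullet$ in $V$. By Lemma 2.1.2(a), there are an integer $r$ and a smooth irreducible $\widetilde Y\subset GL(V)\times Y$ dominating $Y$ with the following property. For $(g,z)\in\widetilde Y$, the quadruple $gz$ preserves $F_\bullet$ and satisfies $i\in F_r\subset\ker j$. On $\widetilde Y$ we have
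$$(gz)^*\vartheta=z^*\vartheta-\operatorname{tr}\big(g^{-1}dg\cdot\mu(z)\big)=z^*\vartheta.$$
The left side equals $\sum_sx_{ss}\,dy_{ss}$, where $x_{ss},y_{ss}$ are the diagonal entries of $gz$. Each pair $(x_{ss},y_{ss})$ stays on a curve, so this form is closed. By generic smoothness, $Y$ is isotropic.

Lemma 2.1.1 now gives $\dim Y\le\dim G+n$. The fiber is cut out of $M$ by $\dim G+n$ equations, so equality holds. In particular, the homogeneous components of $(\mu,\pi_f)$ form a regular sequence, and the map is flat. ∎

This proves Theorem 1.1.1(b), and shows that $X$ is a complete intersection of dimension $\dim G+2n$.

### 2.3 The regular locus

Let $\mathbb A^n_{reg}$ be the locus where $\Gamma_n$ acts freely, that is, where the points $q_s$ are distinct. Its complement has codimension two. Let $X^{reg}\subset X$ be the locus of simple joint spectrum. It contains all points at which the values $f(p_a)$ are distinct and nonzero. Since $\pi_f|_X$ is flat, $X^{reg}$ is dense in $X$.

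Let $V_\pm$ be the span of the $v_s$ with $\epsilon(s)=\pm1$. Both subspaces are Lagrangian. Put $\mathfrak n=\{\xi:\xi V\subset V_+\subset\ker\xi\}$, and define
$$Z=\big\{(\iota(p)+m,\,i)\in X:\ p\in\mathbb A^n_{reg},\ m\in\mathrm{Hom}_\Gamma(L,\mathfrak n),\ i\in U\cap V_+\big\}.$$

**Lemma 2.3.1.** *The set $Z$ is an affine bundle over $\mathbb A^n_{reg}\times(U\cap V_+)$, and $X^{reg}=G\cdot Z$.*

*Proof.* Write $\iota(p)=(x_0,y_0)$ and $m=(x',y')$. The equation of $Z$ is
$$[x_0,y']+[x',y_0]=-ij,$$
and $ij\in\mathfrak n\cap\mathfrak g$. The left side defines a linear map $\mathrm{Hom}(L,\mathfrak n)\to\mathfrak n$, which is onto because the $q_s$ are distinct. It is equivariant when $\Gamma$ acts on the target by $\epsilon\theta$. Hence it is onto on invariants, which proves the first claim.

Clearly $Z\subset X^{reg}$. Conversely, let $(x,y,i)\in X^{reg}$. Call a subspace a submodule if it is stable under $K$, $x$ and $y$. The submodule generated by $i$ is isotropic, by (1) and Lemma 2.1.2(a). Enlarge it to a maximal isotropic submodule $F$.

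Since $j$ vanishes on the submodule $F^\perp$, the matrices $x,y$ commute there. Thus $F^\perp$ is a sum of joint eigenlines with distinct nonzero eigenvalues. Let $v\in F^\perp$ be an eigenvector with eigenvalue $q$, so that $kv$ has eigenvalue $kq$. By (1), eigenvectors with eigenvalues $q',q''$ are $B_\gamma$-orthogonal unless $q'=\gamma q''$. Hence $F+\mathbb CKv$ is isotropic. By maximality, $F=F^\perp$.

So $F$ has a basis of eigenvectors $kw_a$, for $k\in K$ and $1\le a\le n$. Let $p_a$ be the eigenvalue of $w_a$. By the usual Witt argument, $F$ has a $K$-stable isotropic complement. Completing our basis by the dual basis of this complement gives an element of $G$ that sends $kw_a$ to $v_{(k,a)}$.

After applying it, we have $i\in V_+$, and $(x,y)-\iota(p)$ vanishes on $V_+$. By (1) and $\Gamma$-equivariance, this difference also has image in $V_+$. The resulting point lies in $Z$. ∎

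*Proof of Theorem 1.1.1(a).* Let $Z^\circ\subset Z$ be the dense open subset where $i_s\ne0$ for all $s$ with $\epsilon(s)=1$. At a point of $Z^\circ$, the vector $i$ generates $V_+$ under $x,y$.

An element $g$ stabilizing such a point is the identity on $V_+$, and hence on $V/V_+\simeq V_+^*$. Then $g-1$ is a map of modules $V/V_+\to V_+$. These modules have disjoint spectra, so $g=1$. Therefore $\mu$ is a submersion along the dense subset $G\cdot Z^\circ$ of $X$. A generically reduced complete intersection is reduced.

The components of $X$ are the translates of $\overline{G^\circ Z}$. If $g$ preserves this component, then some element of $gG^\circ$ sends a point of $Z^\circ$ into $Z^\circ$, and so preserves $V_+$. The stabilizer of $V_+$ in $G$ is an extension of $GL(V_+)^K$ by a unipotent group, so it is connected. Thus $g\in G^\circ$. ∎

### 2.4 Irreducible components of $X^{nil}$

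Suppose $\Gamma$ is cyclic with generator $\gamma$, and $\gamma y=\zeta y$ in $L$. Then $\mathfrak g_{\pm1}$ is the $\zeta^{\pm1}$-eigenspace of $\theta_\gamma$. These spaces are graded pieces for the Lie algebra automorphism $-\theta_\gamma$ of $\mathfrak{gl}(V)$, whose fixed subalgebra is $\mathfrak g$.

By Vinberg's theory [V], there are finitely many nilpotent $G^\circ$-orbits in $\mathfrak g_1$. Moreover, each nilpotent $y\in\mathfrak g_1$ lies in an $\mathfrak{sl}_2$-triple $(y,h,y')$ with $h\in\mathfrak g$ and $y'\in\mathfrak g_{-1}$. Let $U_{>0}$ be the sum of the eigenspaces of $h$ in $U$ with positive eigenvalue. The next lemma adapts the $\mathfrak{sl}_2$ lemma of [Go, §2.2].

**Lemma 2.4.1.** *For $i\in U$, we have $ij\in[\mathfrak g_{-1},y]$ if and only if $i\in U_{>0}$.*

*Proof.* If $i\in U_{>0}$, then $ij$ has positive weights, so it lies in $[\mathfrak{gl}(V),y]$. Taking graded components gives $ij\in[\mathfrak g_{-1},y]$.

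Conversely, suppose $ij\in[\mathfrak g_{-1},y]$. Then $j(\xi i)=0$ for every $\xi\in\mathrm{End}(V)$ commuting with $y$. Assume that the lowest nonzero weight component $i_r$ of $i$ has weight $r\le0$. Choose an $\mathfrak{sl}_2$-isotypic component $V'$ of $V$ to which $i_r$ has nonzero projection.

Take $\xi=y^{-r}\psi$, where $\psi\in\mathrm{End}_{\mathfrak{sl}_2}(V')$ is extended by zero. For weight reasons, $j(\xi i)=B_\gamma(\xi i_r,i_r)$. As $\psi$ varies, $\xi i_r$ runs through the whole weight $-r$ subspace of $V'$.

The Casimir operator is fixed by $\theta_\gamma$, so distinct isotypic components are orthogonal. Hence the weight $-r$ and weight $r$ subspaces of $V'$ are perfectly paired. Some $\xi$ therefore has $j(\xi i)\ne0$, a contradiction. ∎

*Proof of Theorem 1.1.1(c).* By the lemma, the fiber of $X_{\mathbb O}$ over $y\in\mathbb O$ is an affine bundle over $U_{>0}$. Its rank is the dimension of $[\mathfrak g,y]^\perp\subset\mathfrak g_{-1}$, which is $\dim\mathfrak g_1-\dim\mathbb O$. Since $\dim\mathfrak g_1=\dim G$, the set $X_{\mathbb O}$ is irreducible of dimension $\dim G+\dim U_{>0}$.

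As $h|_U\in\mathfrak{sp}(U)$, we have $\dim U_{>0}\le n$, with equality exactly when $h|_U$ is invertible. The result follows because $X^{nil}$ has pure dimension $\dim G+n$. ∎

## 3. Hamiltonian reduction

### 3.1 Classical setting

The group $\Gamma_n$ permutes the maps $q_s:\mathbb A^n\to\mathbb A$ transitively. The stabilizer of $q_o=p_1$, where $o=(1,1)$, is $\Gamma_{n-1}$. Put
$$N=\mathbb C[\mathbb A^n]^{\Gamma_{n-1}},$$
and let $\mathrm{av}:N\to R$ be the averaging map. We regard $\mathcal O$ as the subring of $N$ of functions of $p_1$.

By Weyl's theorem on multisymmetric functions, $R$ is generated by the sums $\sum_af(p_a)$ with $f\in\mathcal O^\Gamma$. Applying this also to $n-1$ shows that $N=\mathcal O\cdot R$.

The action of $\Gamma_n$ on $\iota(\mathbb A^n)$ is realized by signed permutation matrices in $G$. They are generated by the permutations of the index $a$ and, in each slot $a$, by the maps
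$$v_{(g,a)}\mapsto v_{(gk,a)}\quad(k\in K),\qquad v_{(g,a)}\mapsto\epsilon(g)v_{(g\gamma,a)}\quad(\gamma\notin K).$$

We also use the torus $T=(\mathbb C^*)^n\subset G$, acting on $v_{(g,a)}$ by $t_a^{\epsilon(g)}$. It fixes $\iota(\mathbb A^n)$ pointwise. The element $\nu(t)=(t,\dots,t)$ acts on $Z$ by
$$\nu(t)\big(\iota(p)+m,\,i\big)=\big(\iota(p)+t^2m,\,ti\big).\tag{3}$$

*Proof of Theorem 1.2.1.* Pullback along $\iota$ maps $\mathbb C[X]^G$ into $R$. It is onto, because $\operatorname{tr}\hat f$ pulls back to $|\Gamma|\sum_af(p_a)$ for $f\in\mathcal O^\Gamma$.

An invariant in the kernel vanishes on $Z$, as we see by letting $t\to0$ in (3). Since $X$ is reduced and $G\cdot Z$ is dense, the invariant is zero. Finally, this isomorphism factors through the surjection $\mathbb C[X]^G\to\mathbb C[\mathcal C]^G$. ∎

**Proposition 3.1.1.** *There is an $R$-linear isomorphism $(\mathbb C[X]\otimes V)^G\simeq N$ that sends $w(x,y)i$ to $w(p_1)$ for every word $w$.*

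*Proof.* Extend a covariant to an equivariant polynomial map $\varphi:M\to V$. Let $D(p):U\to V$ be its derivative in the direction of $U$ at $(\iota(p),0)$.

For $z\in Z$, the vector $\nu(t)\varphi(z)=\varphi(\nu(t)z)$ is polynomial in $t$. Hence $\varphi(z)\in V_+$. Comparing the coefficients of $t$ with the help of (3) gives $\varphi(z)=D(p)i$.

The map $D(p)$ is $T$-equivariant, and the weight spaces of $U$ are lines. So $D(p)$ is the restriction of a unique diagonal matrix, with polynomial entries $D_s(p)$. Equivariance under the signed permutation matrices shows that $\Gamma_n$ permutes the $D_s$ as it permutes the $q_s$. Thus $D_o\in N$, and $D_o$ determines all the $D_s$.

The formula $\varphi(z)_o=D_o(p)\,i_o$ shows that $D_o$ is independent of the extension. The assignment $\varphi\mapsto D_o$ is $R$-linear and sends $w(x,y)i$ to $w(p_1)$. It is injective because $X$ is reduced and $G\cdot Z$ is dense. It is surjective because $N=\mathcal O\cdot R$. ∎

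### 3.2 Reminder on symplectic reflection algebras

Let $c=\sum_{\gamma\ne1}c_\gamma\gamma$ be central in $\mathbb C\Gamma$. A subscript $a$ will indicate the $a$-th factor of $L^n$ or $\Gamma^n$, and $s_{ab}\in S_n$ is a transposition. Following [EGGO, §1.2], $H_c$ is the quotient of the smash product of the tensor algebra of $L^n$ with $\Gamma_n$ by the relations
$$[x_a,y_a]=1+c_a+\frac12\sum_{b\ne a}\sum_{\gamma\in\Gamma}s_{ab}\gamma_a\gamma_b^{-1},$$
$$[u_a,u'_b]=-\frac12\sum_{\gamma\in\Gamma}\omega(\gamma u,u')\,s_{ab}\gamma_a\gamma_b^{-1}\qquad(a\ne b).$$
Filter $H_c$ by placing $L^n$ in degree one. The PBW theorem [EG, Theorem 1.3] gives $\operatorname{gr}H_c=\mathbb C[\mathbb A^n]\rtimes\Gamma_n$.

Let $e$ and $e'$ be the averaging idempotents of $\Gamma_n$ and $\Gamma_{n-1}$. Then $\operatorname{gr}(eH_ce)=R$ and $\operatorname{gr}(e'H_ce)=N$. The elements $x_1,y_1,\gamma_1$ commute with $e'$, so they act on $e'H_ce$ from the left.

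The elements $\gamma_1$ and $s_{1b}\gamma_1$, for $\gamma\in\Gamma$ and $b\neq1$, represent the cosets in $\Gamma_n/\Gamma_{n-1}$. Consequently, on $e'H_ce$ we have
$$[x_1,y_1]=1+c_1-\frac12\sum_{\gamma\in\Gamma}\gamma_1+n|K|\,e.\tag{4}$$
This is the framed preprojective relation used in [EGGO].

### 3.3 Definitions and statement of the rigidity theorem

Let $\hbar$ be a variable of degree $2$.

**Definition 3.3.1.** Let $\lambda$ be central in $\mathbb CK$, and let $\kappa\in\mathbb C$. A *framed quantization of type $(\lambda,\kappa)$* consists of the following data.

1. A nonnegatively graded $\mathbb C[\hbar]$-algebra $A$ and a nonnegatively graded right $A$-module $P$. Both are free over $\mathbb C[\hbar]$, with $A/\hbar A=R$ and $P/\hbar P=N$.
2. An element $\mathbf i\in P$ of degree zero lifting $1$, and an $A$-linear map $\mathbf j:P\to A$ of degree zero lifting $\mathrm{av}$.
3. Two $A$-linear operators $x,y$ on $P$ of degree one, lifting multiplication by $x,y\in\mathcal O$.
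4. A graded $A$-linear action of $K$ on $P$, such that $k\mathbf i=\mathbf i$, $\mathbf jk=\mathbf j$ and $kuk^{-1}=k(u)$ for $u\in L$.

These data must satisfy
$$[x,y]=\hbar(\lambda+\kappa\,\mathbf i\mathbf j),\tag{5}$$
where $\mathbf i\mathbf j$ is the operator $v\mapsto\mathbf i\cdot\mathbf j(v)$. Note that $\mathbf j(\mathbf i)=1$ for degree reasons.

**Theorem 3.3.2.** *If $(A,P)$ and $(A',P')$ are framed quantizations of the same type, then there is an isomorphism $A\simeq A'$ of graded $\mathbb C[\hbar]$-algebras lifting the identity of $R$.*

Our examples come from filtered objects with a $\mathbb Z/2$-grading by parity of degree. The *Rees object* of such an object has, in degree $d$, the elements of parity $d$ and filtration degree at most $d$. The variable $\hbar$ acts by inclusion. Setting $\hbar=1$ recovers the filtered object.

**Proposition 3.3.3.** *Suppose $c_\gamma=1/2$ for all $\gamma\notin K$. Then the Rees objects of $eH_ce$ and $e'H_ce$ form a framed quantization of type*
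$$\Big(1+c-\frac12\sum_{\gamma\in\Gamma}\gamma,\ \ n|K|\Big).$$

*Proof.* Take $\mathbf i=e$, let $\mathbf j$ be left multiplication by $e$, and use the operators $x_1,y_1,k_1$. The hypothesis makes the terms with $\gamma\notin K$ cancel in (4), which then becomes (5). ∎

### 3.4 The reduction as a framed quantization

Put $P_\chi=(Q_\chi\otimes V)^G$. This is a right module over $A_\chi$ and a left module over $(\mathcal W\otimes\mathrm{End}\,V)^G$. We now regard $x,y,i,j$ as matrices with entries in $\mathcal W$, whose commutators are given by (2). Define
$$\lambda(\chi)=\chi+\frac12\sum_{k\in K}k-\sum_{\gamma\notin K}\Big(1+\frac{\operatorname{tr}_L\gamma}2\Big)\gamma^2.$$

The next computation follows Holland's for general linear groups [H]. The terms with $\gamma\notin K$ are new.

**Lemma 3.4.1.** *We have $ji=-n|K|$ in $\mathcal W$. On $P_\chi$ we have $[x,y]+ij=\lambda(\chi)$.*

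*Proof.* Write $\mathrm{Sym}$ for entrywise symmetrization. The function $B_\gamma(i,i)$ is zero, so (2) gives
$$ji=-\tfrac12|S|=-n|K|,\qquad ij=\mathrm{Sym}(ij)+\frac12\sum_{k\in K}k.$$

Put $\Xi_\gamma=\sum_{s,t}E_{st}\,\theta_\gamma(E_{ts})$. The definition of $\theta$ gives
$$\Xi_1=\dim V,\qquad\Xi_\gamma=0\quad(\gamma\in K\setminus\{1\}),\qquad\Xi_\gamma=-\gamma^{-2}\quad(\gamma\notin K).$$
By (2), we have $uu'=\mathrm{Sym}(uu')+\frac12\sum_\gamma\omega(\gamma u,u')\,\Xi_\gamma$ for $u,u'\in L$. Since $\omega(\gamma x,y)-\omega(\gamma y,x)=\operatorname{tr}_L\gamma$, it follows that
$$[x,y]+ij=\mathrm{Sym}(\mu)+\frac12\sum_{\gamma\in\Gamma}(\operatorname{tr}_L\gamma)\,\Xi_\gamma+\frac12\sum_{k\in K}k.$$

Let $(\xi_b)$ and $(\xi^b)$ be bases of $\mathfrak g$ that are dual under the trace form. Then
$$\mathrm{Sym}(\mu)=|\Gamma|\sum_b\Theta(\xi_b)\otimes\xi^b.$$
By invariance, left multiplication by $\Theta(\xi)$ agrees on $P_\chi$ with $\chi(\xi)-1\otimes\xi$. The orthogonal projection of $\mathrm{End}(V)$ onto $\mathfrak g$ is $|\Gamma|^{-1}\sum_\gamma\epsilon(\gamma)\theta_\gamma$. Therefore, on $P_\chi$,
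$$\mathrm{Sym}(\mu)=\chi-|\Gamma|\sum_b\xi^b\xi_b=\chi-\sum_\gamma\epsilon(\gamma)\,\Xi_\gamma.$$
The two terms involving $\Xi_1$ cancel. Replacing $\gamma$ by $\gamma^{-1}$ in the remaining terms gives $\lambda(\chi)$. ∎

**Proposition 3.4.2.** *The Rees objects of $A_\chi$ and $P_\chi$ form a framed quantization of type $(\lambda(\chi),n|K|)$.*

*Proof.* Use the Bernstein filtration and the parity grading on $\mathcal W$. The Chevalley–Eilenberg complex $\mathcal W\otimes\Lambda^\bullet\mathfrak g$ has zeroth homology $Q_\chi$. Its associated graded is the Koszul complex of $\mu$, which is exact in positive degrees by Proposition 2.2.1. Hence $\operatorname{gr}Q_\chi=\mathbb C[X]$.

Since $G$ is reductive, §3.1 gives $\operatorname{gr}A_\chi=R$ and $\operatorname{gr}P_\chi=N$. Here we shift the filtration and parity of $P_\chi$ so that $i$ has degree zero.

Take $\mathbf i=i$ and $\mathbf j=-j/(n|K|)$. Lemma 3.4.1 gives (5) and $\mathbf j(\mathbf i)=1$. Conditions 3 and 4 follow from Proposition 3.1.1 and the definitions. It remains to find the degree and symbol of $\mathbf j$.

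A priori, $\mathbf j$ raises the filtration degree by at most two. Its symbol in degree two vanishes by Lemma 2.1.2(a), because $X$ is reduced and the covariants $w(x,y)i$ generate $N$ over $R$. By parity, $\mathbf j$ preserves the filtration. Its symbol is then an $R$-linear map $N\to R$ of degree zero sending $1$ to $1$.

Over $\mathbb A^n_{reg}$, the cover $\operatorname{Spec}N\to\operatorname{Spec}R$ splits into sheets indexed by $S$. The symbol is therefore a combination of the evaluations on these sheets. The coefficients are regular functions of degree zero on $\mathbb A^n_{reg}$, so they are constants by Hartogs' theorem. They are permuted transitively by $\Gamma_n$ and sum to $1$. Thus the symbol is $\mathrm{av}$. ∎

### 3.5 Proof of the rigidity theorem

We present both framed quantizations as quotients of one free object. The first discrepancy between them will be expressed by regular functions of negative degree on $\mathbb A^n_{reg}$, which must vanish.

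**Step 1: a common presentation.** Let $\mathcal B$ be the free algebra on symbols $\tau(f)$ of degree $\deg f$, where $f$ runs over the nonconstant monomials in $\mathcal O$. Put $\tau(1)=1$ and extend $\tau$ linearly. Let $\mathcal P=\mathcal O\otimes\mathcal B$, and extend $\tau$ to a map $\mathcal P\to\mathcal B$ by $\tau(f\otimes b)=\tau(f)b$.

Define an algebra map $\alpha:\mathcal B[\hbar]\to A$ and a right module map $\beta:\mathcal P[\hbar]\to P$ by
$$\alpha(\tau(f))=\mathbf j(\hat f\,\mathbf i),\qquad\beta(f\otimes b)=\hat f\,\mathbf i\cdot\alpha(b).$$
Then $\mathbf j\beta=\alpha\tau$. Define $\alpha'$ and $\beta'$ in the same way.

Modulo $\hbar$, both pairs of maps give the same ring homomorphisms $\mathcal B\to R$ and $\mathcal P\to N$. We denote these by a bar, and call their kernels $J$ and $I$. They are surjective by §3.1. Hence so are $\alpha,\beta,\alpha',\beta'$.

For words $w_1,w_2$, relation (5) reads
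$$w_1yxw_2\mathbf i=w_1xyw_2\mathbf i-\hbar\,w_1\lambda w_2\mathbf i-\hbar\kappa\,w_1\mathbf i\cdot\mathbf j(w_2\mathbf i).$$
By condition 4, the vector $\lambda w_2\mathbf i$ is a combination of words of the same length as $w_2$, applied to $\mathbf i$. Induction on the length and the number of inversions now expresses every $w\mathbf i$ as the image under $\beta$ of an element that depends only on $w,\lambda,\kappa$.

Consequently, multiplication by $x$ and $y$ on $\mathcal P$ lifts to right $\mathcal B[\hbar]$-linear operators on $\mathcal P[\hbar]$ that are compatible with both $\beta$ and $\beta'$.

**Step 2: the discrepancy.** We show by induction on $d\ge1$ that
$$\beta'(\ker\beta)\subset\hbar^dP'.$$
This holds for $d=1$. Assume it for $d$. Lift $u\in I$ to $\tilde u\in\ker\beta$, and set
$$\phi(u)=\hbar^{-d}\beta'(\tilde u)\bmod\hbar\ \in N.$$
Two lifts differ by an element of $\hbar\ker\beta$, since $P$ is free over $\mathbb C[\hbar]$. So $\phi:I\to N$ is well defined and has degree $-2d$. We must prove that $\phi=0$.

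Step 1 gives
$$\phi(fub)=f\,\phi(u)\,\bar b,\qquad\phi(\tau(u))=\mathrm{av}\,\phi(u)\tag{6}$$
for $f\in\mathcal O$, $u\in I$ and $b\in\mathcal B$. In particular, $\phi(I^2)=0$.

An element of $J$ can be lifted to $\ker\alpha$. Since $\alpha$ and $\alpha'$ are algebra maps, $\phi$ restricts to a $\mathcal B$-bimodule map $J\to R$.

**Step 3: $\phi$ kills commutators.** The bimodule property shows that
$$\Pi(\bar b,\bar b')=\phi([b,b'])$$
is a well-defined skew biderivation of $R$, of degree $-2d$. It pulls back to an invariant bivector field on $\mathbb A^n_{reg}$, which extends to $\mathbb A^n$. If $d>1$, it vanishes for degree reasons.

If $d=1$, it is constant. As $L^\Gamma=0$, invariance forces it to be a multiple of $\sum_a\partial_{x_a}\wedge\partial_{y_a}$. To see that this multiple is zero, consider the polynomials
$$\prod_s\big(x-x(q_s)\big),\qquad\prod_s\big(y-y(q_s)\big)$$
in $\mathcal O\otimes R$. Both vanish in $N$. Lift them to elements $u=\sum_lf_l\otimes b_l$ and $u'=\sum_mf'_m\otimes b'_m$ of $I$, with $f_l$ powers of $x$ and $f'_m$ powers of $y$. Since $\phi(I^2)=0$, we have
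$$0=\phi([u,u'])=\sum_{l,m}f_lf'_m\,\Pi(\bar b_l,\bar b'_m).$$

Differentiating $\bar u=0$ gives $\sum_lf_l\,d\bar b_l=-\Delta_x\,dx_1$, where
$$\Delta_x=\prod_{s\ne o}\big(x_1-x(q_s)\big).$$
This product is nonzero, because no nontrivial element of $\Gamma$ fixes a nonzero vector of $L$. The same holds for $y$. Thus $\Delta_x\Delta_y\,\Pi(x_1,y_1)=0$, and so $\Pi=0$.

It follows that $\phi$ kills the ideal of $\mathcal P$ generated by commutators. For Step 4, we replace $\mathcal B$ and $\mathcal P$ by their abelianizations, and $J$ and $I$ by their images.

**Step 4: $\phi$ vanishes.** Let $\Lambda$ be the coordinate ring of a $\mathbb C^*$-stable affine open subset of $\mathbb A^n_{reg}$. This subset is étale over the smooth locus of $\operatorname{Spec}R$, where the conormal sequence of $\mathcal B\to R$ is split exact. Hence $\phi|_J$ extends to a derivation $\delta:\mathcal B\to\Lambda$. We may take $\delta$ of degree $-2d$. It is unique up to a vector field on $\operatorname{Spec}\Lambda$.

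Define a $\Lambda$-linear map $\ell:\mathcal O\otimes\Lambda\to\Lambda$ by $\ell(f)=\delta(\tau(f))$. Let $\mathfrak a$ be the kernel of the surjection
$$\mathcal O\otimes\Lambda\longrightarrow N\otimes_R\Lambda=\Lambda^S,\qquad f\longmapsto(f(q_s))_s.$$
The image of $I$ spans $\mathfrak a$ over $\Lambda$.

We claim that $\ell(\mathfrak a^2)=0$. Take arbitrary $u=\sum_lf_l\otimes b_l$ and $u'=\sum_mf'_m\otimes b'_m$ in $I$. By (6), we have $\delta(\tau(uu'))=0$. The Leibniz rule expands this as
$$\sum_{l,m}\ell(f_lf'_m)\,\bar b_l\bar b'_m+\sum_l\mathrm{av}(f_l\bar u')\,\delta b_l+\sum_m\mathrm{av}(f'_m\bar u)\,\delta b'_m=0.$$
The last two sums vanish because $\bar u=\bar u'=0$. This proves the claim.

The sections $q_s$ are disjoint, so the Chinese remainder theorem gives unique $w_s\in\Lambda$ and $\eta_s\in\Lambda\otimes\mathbb A$ with
$$\ell(f)=\sum_{s\in S}\big(w_s\,f(q_s)+df_{q_s}(\eta_s)\big).$$
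They are homogeneous of degrees $-2d$ and $1-2d$, respectively.

Adding a vector field $(\zeta_1,\dots,\zeta_n)$ to $\delta$ leaves the $w_s$ unchanged and adds $g\zeta_a/|S|$ to $\eta_{(g,a)}$. So there is exactly one choice of $\delta$ for which $\eta_{(1,a)}=0$ for all $a$.

By uniqueness, the resulting $w_s$ and $\eta_s$ glue to regular functions on $\mathbb A^n_{reg}$. These extend to polynomials of negative degree, so they vanish. Hence $\delta=0$, and $\phi(J)=0$.

For $u\in I$ and $f\in\mathcal O$, formula (6) now gives
$$\mathrm{av}(f\phi(u))=\phi(\tau(fu))=0.$$
Since $N=\mathcal O\cdot R$ and the trace form of $N$ over $R$ is nondegenerate, we get $\phi(u)=0$.

This completes the induction. Thus $\ker\beta\subset\ker\beta'$, and equality holds by symmetry. Finally, $\alpha(b)=0$ if and only if $\beta(1\otimes b)=0$, because $\mathbf j(\mathbf i)=1$. So $\ker\alpha=\ker\alpha'$, which proves Theorem 3.3.2. ∎

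### 3.6 Construction of the isomorphism

The types in Proposition 3.3.3 are central in $\mathbb C\Gamma$. The element $\lambda(0)$ has this property, so we need to examine $\chi$.

If $\Gamma$ is cyclic, every $\chi$ is central. If $K$ is cyclic and $\Gamma$ is binary dihedral, or if $K$ is binary tetrahedral, then $\bar\tau\simeq\tau$ for all $\tau$, and so $\mathfrak z=0$.

In the remaining family, write $\Gamma=\langle a,b\rangle$, where $a$ has order $4m$ with $m\ge2$, $b^2=-1$ and $bab^{-1}=a^{-1}$. We may take $K=\langle a^2,b\rangle$. All irreducible $K$-modules satisfy $\bar\tau\simeq\tau$, except possibly the two characters that send $a^2$ to $-1$.

Conjugation by $a$ exchanges these two characters. Duality exchanges them exactly when $m$ is odd. Thus $\mathfrak z=0$ for odd $m$.

Suppose $m$ is even, and call the two characters $\rho$ and $\bar\rho$. The module $\sigma=L\otimes\rho\simeq L\otimes\bar\rho$ is irreducible. An element $\chi\in\mathfrak z$ has traces $z,-z$ on $\rho,\bar\rho$, for some $z\in\mathbb C$, and trace zero on all other irreducibles.

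In this case we define $\chi^\sharp$ to be the central element of $\mathbb CK$ with
$$\operatorname{tr}_\rho\chi^\sharp=\operatorname{tr}_{\bar\rho}\chi^\sharp=-z,\qquad\operatorname{tr}_\sigma\chi^\sharp=z,$$
and all other traces zero. It is central in $\mathbb C\Gamma$. We define $\lambda(\chi^\sharp)$ by the formula of §3.4.

**Lemma 3.6.1.** *For even $m$, if $(A,P)$ has type $(\lambda(\chi),\kappa)$, then $A$ also belongs to a framed quantization of type $(\lambda(\chi^\sharp),\kappa)$.*

*Proof.* First we check that $\operatorname{tr}_\rho\lambda(0)=0$. The sum over $K$ contributes zero. The terms containing $\operatorname{tr}_L\gamma$ cancel between $\gamma$ and $-\gamma$. Finally, $\rho(\gamma^2)=-1$ on the $2m$ odd powers of $a$, and $\rho(\gamma^2)=1$ on the other $2m$ elements outside $K$. Hence $\operatorname{tr}_\rho\lambda(\chi)=z$.

We now apply a reflection of Crawley-Boevey and Holland. By [CBH, §3], a $K$-equivariant pair $x,y$ amounts to a representation of the doubled McKay quiver on the spaces $P_\tau=\mathrm{Hom}_K(\tau,P)$. Under this correspondence, (5) becomes the preprojective relation with right side $\hbar\operatorname{tr}_\tau\lambda(\chi)$ at each nontrivial vertex $\tau$. The term $\mathbf i\mathbf j$ occurs only at the trivial vertex.

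The vertex $\rho$ is a leaf, with maps $r:P_\rho\to P_\sigma$ and $r^*:P_\sigma\to P_\rho$. Choose signs so that $r^*r=\hbar z$ and this edge contributes $-rr^*$ at $\sigma$. Modulo $\hbar$, these maps give the $\rho$-isotypic part
$$0\to N_\rho\to N_\sigma\to N_\rho\to0$$
of the Koszul complex of $x,y$ on $N$. This sequence is exact, since $N$ is free over $\mathcal O$ and $K$ acts trivially on $N/(x,y)N$.

Therefore $r^*$ is onto, and $\ker r^*$ is a free $\mathbb C[\hbar]$-module whose reduction is $N_\rho$, with degrees shifted by one. Replace $P_\rho$ by $\ker r^*$, undoing this shift. Replace $r$ by the inclusion, and $r^*$ by $rr^*-\hbar z$.

Nothing changes modulo $\hbar$. The trace parameter at $\rho$ becomes $-z$, the one at $\sigma$ increases by $z$, and the others stay the same. The new type is $(\lambda(\chi^\sharp),\kappa)$. ∎

*Proof of Theorem 1.3.1.* The element $c$ in the theorem is central in $\mathbb C\Gamma$. Its coefficient at the identity is zero. Indeed, $\chi^\sharp$ has trace zero on the regular representation of $K$, and the only possible $\gamma\notin K$ with $\gamma^2=1$ is $-1$, for which $1+\frac12\operatorname{tr}_L\gamma=0$. Moreover, $c_\gamma=1/2$ outside $K$, and
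$$1+c-\frac12\sum_{\gamma\in\Gamma}\gamma=\lambda(\chi^\sharp).$$

By Proposition 3.3.3, the Rees algebra of $eH_ce$ belongs to a framed quantization of type $(\lambda(\chi^\sharp),n|K|)$. By Proposition 3.4.2 and Lemma 3.6.1, so does the Rees algebra of $A_\chi$. Theorem 3.3.2 identifies these two Rees algebras, and setting $\hbar=1$ gives the required isomorphism. ∎

**Remark 3.6.2.** Goyal's description of the reduction in terms of the minimal orbit also carries over, by his shifting argument [Go, §§3.1, 3.5]. The element $-1\in G$ acts trivially on $M_0$ and by the sign on $U$. The comoment maps for $U$ surject onto the even parts of $\mathbb C[U]$ and of its Weyl algebra.

Hence $X/\!/\{\pm1\}$ is the scheme of pairs in $M_0$ whose commutator lies in the minimal nilpotent orbit closure of $\mathfrak{sp}(U)\subset\mathfrak g$. In particular, that scheme is reduced. Likewise, $A_\chi$ is the $\chi$-twisted reduction of the Weyl algebra of $M_0$ at the kernel of the map from $\mathcal U\mathfrak g$ to the Weyl algebra of $U$.
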